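\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\def\FF{\mathbb F} \def\QQ{\mathbb Q} \def\ZZ{\mathbb Z} \def\DD{\mathbb D}
\newcommand\OO{{\mathcal O}}
\newcommand\EE{{\mathcal E}}
\newcommand\Spec{\mathop{\rm Spec}\nolimits}
\newcommand\BC{\mathop{\rm BC}\nolimits}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\begin{document}
\title{Group laws on perfect formal discs\\ and perfectoid polydiscs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper contains two theorems on group laws given by power series
with exponents in $\ZZ[1/p]$. One says that over a perfect field of
characteristic $p$, every commutative law of this kind, in any number
of variables, is isomorphic to an ordinary formal group law. The other
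says that over an algebraically closed perfectoid field, every
$\QQ_p$-vector space whose underlying space is a perfectoid open
polydisc is the universal cover of a $p$-divisible formal group, and
hence a Banach--Colmez space. The former yields a positive answer to a
question of Kedlaya, and extends to all dimensions Do\u gan's
classification of one-dimensional formal vector spaces.
\end{abstract}

\section*{Introduction}

The group laws studied here are power series in characteristic $p$
whose exponents may have powers of $p$ in their denominators. Such
series appear as soon as one takes the universal cover of a
$p$-divisible formal group, that is, its inverse limit under
multiplication by $p$. The limit is the formal spectrum of
$k[[x_1^{1/p^\infty},\dots,x_d^{1/p^\infty}]]$, and its generic fibre
over a perfectoid field is a $\QQ_p$-vector space carried by a
perfectoid open polydisc. These vector spaces are basic examples of
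Banach--Colmez spaces. In each of them, suitable coordinates make the
law an ordinary power series. The problem is to decide whether the same
discs carry any other group laws.

Little of the classical theory is available for this. The maximal ideal
is equal to its own square, so there is no tangent space. A single
series may have unbounded denominators, which does not happen for the
perfect algebraic groups of \cite{serre}. And in two variables, the
substitution $(x_1,x_2)\mapsto(x_1,x_2+f(x_1))$ is invertible for every
fractional series $f$ without constant term, so that even the additive
law has many disguises. In general, then, one has to find the right
coordinates.

Formal vector spaces were introduced by Weinstein \cite{wein}, in equal
characteristic. Answering a question of his, Kedlaya \cite{ked}
determined the automorphisms of the fractional power series ring in one
variable. He then asked, in Question~2 of that paper, whether every
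commutative one-dimensional law over a perfect ring is ordinary. Later
Do\u gan \cite{dogan}, taking up questions of Le Bras
\cite[Question 7.16]{lebras}, proved that a one-dimensional formal
$\QQ_p$-vector space over a perfect field is the universal cover of a
$p$-divisible group. In higher dimension he obtained, under a
continuity condition, the universal cover of what he calls a
generalized $p$-divisible group.

Our first main result, Theorem \ref{main1}, settles the problem over a
perfect field: every commutative law, of any dimension, is isomorphic to
an ordinary one. No vector space structure is assumed, nor even the
existence of inverses. Kedlaya's question therefore has a positive
answer, and the laws for which multiplication by $p$ is invertible are
exactly the universal covers of $p$-divisible formal groups.

The second main result, Theorem \ref{main2}, concerns vector space
structures on a perfectoid polydisc. The first theorem identifies the
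reduction of such a structure modulo the maximal ideal of the ground
ring. We recover the structure itself by following a single
automorphism, division by a power of $p$, out toward the boundary of the
polydisc, where the law and its reduction become indistinguishable. In
the last section we show that commutativity cannot be dropped from the
first result, and that over a perfectoid field a commutative law on a
polydisc need not come from any rigid analytic group.

\section{Conventions, notation, quoted results}\label{sec1}

Throughout, $k$ is a perfect field of characteristic $p>0$, and
exponents are nonnegative elements of $\ZZ[1/p]$. For
$x=(x_1,\dots,x_d)$, we write $P_d$ for the ring of sums $\sum c_ax^a$
over $k$ that have only finitely many terms of degree
$|a|=a_1+\dots+a_d$ below any given bound. For an exponent $t>0$ let
$I_t=(x_1^t,\dots,x_d^t)$. The monomials with all exponents less than
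$t$ form a basis of $P_d/I_t$, and $P_d$ is the inverse limit of these
quotients. The map $\varphi(f)=f^p$ is a ring automorphism of $P_d$,
semilinear over $k$, with $\varphi(I_t)=I_{pt}$. Series without
constant term can be substituted for the variables, and
$\varphi(f)\circ g=\varphi(f\circ g)$.

\begin{defn}\textnormal{
A \textsl{perfect formal group law} of dimension $d$, or simply a
\textsl{law}, is a $d$-tuple $F(x,x')$ of elements of $P_{2d}$ such that
$F(x,0)=F(0,x)=x$ and $F(F(x,x'),x'')=F(x,F(x',x''))$. It is
\textsl{ordinary} if all its exponents are integers.
}\end{defn}

A homomorphism from $F$ to $F'$ is a tuple $f$ of elements of $P_d$
without constant term such that $f(F(x,x'))=F'(f(x),f(x'))$. Thus
homomorphisms and isomorphisms may have fractional exponents, even
between ordinary laws.

For a $k$-algebra $R$, let $G(R)$ be the set of $k$-algebra maps
$P_d\to R$ that kill some $I_t$. The functor $G$ is the union of the
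affine schemes $X_t=\Spec P_d/I_t$, and a law makes it a functor to
monoids.

We need the following facts on affine group schemes over $k$, not
necessarily of finite type; see \cite[Chapters 14--16]{water}. If $N$ is
a closed normal subgroup of $K$, the $N$-invariant functions on $K$ form
a Hopf subalgebra $B$ of $\OO(K)$, whose spectrum is $K/N$. The ring
$\OO(K)$ is faithfully flat over $B$, and the augmentation ideal $B^+$
generates the ideal of $N$. A homomorphism with trivial kernel is a
closed immersion. Orders of finite group schemes are multiplicative in
exact sequences. Finally, the ring of a finite connected group scheme has
the form $k[y_1,\dots,y_e]/(y_1^{p^{r_1}},\dots,y_e^{p^{r_e}})$.

An \textsl{isogeny} of ordinary commutative laws of the same dimension
is a homomorphism with integer exponents whose components generate an
open ideal of $k[[x]]$. Some power of Frobenius factors through any given
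isogeny. An ordinary commutative law is \textsl{$p$-divisible} if $[p]$
is an isogeny, and then the functor $G$ is the universal cover of the
corresponding $p$-divisible group \cite[Proposition 3.1.3]{sw}. For
coprime integers $0<a\le h$ there is such a law $\Phi_{a,h}$ over
$\FF_p$, of dimension $a$ and height $h$, for which
\begin{equation}\label{frob}
[p^a](x)=\bigl(x_1^{p^h},\dots,x_a^{p^h}\bigr).
\end{equation}
We call $a/h$ its slope. By the theorem of Dieudonn\'e and Manin
\cite{manin}, every $p$-divisible law over an algebraically closed field
is isogenous to a product of these.

\section{Subgroups from a single stabilizer}\label{sec2}

Let $F$ be a law of dimension $d$, and write $P=P_d$. If $F$ is
ordinary, then $X_1$ is a normal subgroup of $G$, and the ordinary series
are invariant under it. For a general law there is no reason for any
$X_t$ to be a subgroup, and our first task is to find a substitute.

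\begin{defn}\textnormal{
A \textsl{lattice} for $F$ is a scheme $H=\Spec P/J$ such that
$I_t\subset J\subset I_\delta$ for some $t,\delta>0$, and such that
$H(R)$ is a submonoid of $G(R)$ for every $R$.
}\end{defn}

An isomorphism of laws takes lattices to lattices, since it carries each
$I_s$ to an ideal lying between two others of the same kind. The
following argument is modelled on van Dantzig's construction of compact
open subgroups in totally disconnected locally compact groups
\cite{vd}.

\begin{prop}\label{exists}\textsl{
Every law has a lattice.
}\end{prop}

Let $H(R)$ consist of those $g\in G(R)$ for which
$gX_1(R')\subset X_1(R')$ for every $R$-algebra $R'$. This is a
submonoid. Write
\[
F_i(x,x')\equiv\sum_{b\in[0,1)^d}f_{i,b}(x)\,x'^{\,b}
\pmod{x'_1,\dots,x'_d}.
\]
Testing the condition on the universal point of $X_1$, we find that $g$
lies in $H(R)$ exactly when it kills the ideal $J$ generated by all the
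$f_{i,b}$. Since $f_{i,0}=x_i$, we have $I_1\subset J$. Since
$F_i(0,x')=x'_i$, no $f_{i,b}$ has a constant term. Now only finitely
many monomials of $F$ have all their exponents less than $1$. Choose
$\delta$ with $0<\delta\le1$, no greater than any nonzero exponent in
these monomials. Then every $f_{i,b}$ lies in $I_\delta$, and the
Proposition is proved.

\medskip
One lattice produces lattices of all sizes. The condition that $H$ be
closed under the law says that $f(F(x,x'))\in(J(x),J(x'))$ for all
$f\in J$, and this is preserved by the automorphism $\varphi$ and its
inverse. So for $n\in\ZZ$ we set
\[
J_n=\varphi^n(J),\qquad H_n=\Spec P/J_n,
\]
and obtain an increasing chain of lattices with
$X_{\delta p^n}\subset H_n\subset X_{tp^n}$. In particular
$G=\bigcup H_n$ and $P=\varprojlim\OO(H_n)$.

\begin{prop}\label{group}\textsl{
Every lattice is an affine group scheme, and $G$ is a functor to groups.
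}\end{prop}

The ring $\OO(H)$ is a bialgebra whose augmentation ideal consists of
nilpotent elements. Any finite subset lies in a finite-dimensional
subcoalgebra, and the algebra generated by this is a finite-dimensional
local sub-bialgebra. Hence $H$ is an inverse limit of finite monoid
schemes $M$, each with one point. For $g\in M(R)$, left translation by
$g$ acts on the finite free module $R\otimes\OO(M)$, and is the identity
modulo a nilpotent ideal of $R$. It is therefore invertible. So each
$M(R)$ is a group, and so is $H(R)$. The statement about $G$ follows on
applying this to the $H_n$.

\medskip
We call a lattice $H$ \textsl{normal} if $H(R)$ is normal in $G(R)$ for
all $R$. This means that for $f\in J$, the series $f(xx'x^{-1})$, with
the product taken in $G$, lies in $(I_s(x),J(x'))$ for every $s$. So if
$H$ is normal, every $H_n$ is normal as well.

\section{Laws that have a normal lattice}\label{sec3}

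We now show that the functions invariant under a normal lattice form an
ordinary power series ring, and that its variables can serve as
coordinates on $G$.

\begin{thm}\label{main1}\textsl{
A perfect formal group law over a perfect field is isomorphic to an
ordinary law of the same dimension if and only if it has a normal
lattice. In particular, every commutative perfect formal group law is
isomorphic to an ordinary one.
}\end{thm}

An ordinary law has the normal lattice $X_1$, and the second sentence
follows from the first by Proposition \ref{exists}. So let $H$ be a
normal lattice for $F$, with $I_t\subset J\subset I_\delta$. For $n\ge0$
put
\[
B_n=\OO(H_n/H)\subset\OO(H_n).
\]
This is a local ring, since $B_n^+$ consists of nilpotent elements. Our
first step is to show that it is finite-dimensional, although $\OO(H_n)$
is not. The count is an elementary form of Faltings' normalized length
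\cite{falt}.

\begin{lem}\label{count}\textsl{
We have $\dim_kB_n\le(tp^n/\delta)^d$.
}\end{lem}

Let $u_1,\dots,u_N\in B_n$ be linearly independent over $k$. The ring
$\OO(H_n)$ is a quotient of $P/I_{tp^n}$. We may therefore choose a power
$q$ of $p$ such that $qt$ and $q\delta$ are integers and every $u_j$ lies
in the image of
\[
k[x_1^{1/q},\dots,x_d^{1/q}]\big/(x_1^{tp^n},\dots,x_d^{tp^n}),
\]
a ring of dimension $(qtp^n)^d$. In this ring there are $(q\delta)^d$
monomials $x^a$ with all $a_i<\delta$. Because $J\subset I_\delta$, they
are linearly independent over $k$ in
$\OO(H)=\OO(H_n)/B_n^+\OO(H_n)$. Elements of a flat module over a local
ring that are independent modulo the maximal ideal are independent over
the ring \cite[Theorem 7.10]{mats}. Thus the $x^a$ are independent over
$B_n$, and the products $u_jx^a$ are independent over $k$. This gives
$N(q\delta)^d\le(qtp^n)^d$, as required.

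\begin{lem}\label{coords}\textsl{
There are $e\le d$ and series $y_1,\dots,y_e\in P$ without constant term
such that, for every $n\ge1$, the substitution $Y_i\mapsto y_i$ induces
an isomorphism
\[
k[Y_1,\dots,Y_e]\big/(Y_1^{p^n},\dots,Y_e^{p^n})\longrightarrow B_n .
\]
}\end{lem}

Let $1\le m\le n$. The homomorphism $H_m/H\to H_n/H$ has trivial kernel,
so the restriction $B_n\to B_m$ is surjective. The ideal $J/J_n$ of
$\OO(H_n)$ is generated by $B_n^+$, and hence $J_m/J_n$ is generated by
the $p^m$-th powers of the elements of $B_n^+$. By faithful flatness,
these same powers generate the kernel of $B_n\to B_m$.

Taking $m=n$, we see that every element of $B_n^+$ has $p^n$-th power
zero. By Lemma \ref{count} and the structure of finite connected group
schemes, it follows that $B_1=k[y_1,\dots,y_e]/(y_1^p,\dots,y_e^p)$ for
some $e$. Lift the $y_i$ to $\varprojlim B_n\subset P$. Taking $m=1$, we
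see that the kernel of $B_n\to B_1$ lies in $(B_n^+)^2$, so the $y_i$
generate the finite local algebra $B_n$. Thus the map in the statement
is defined and surjective.

Next, a series $f$ is $H_m$-invariant on $H_n$ exactly when
\begin{equation}\label{inv}
f(F(x,x'))-f(x)\in\bigl(J_n(x),J_m(x')\bigr).
\end{equation}
Consequently, for any integers $m\le n$, the map $\varphi$ induces a
semilinear bijection from $\OO(H_n/H_m)$ to $\OO(H_{n+1}/H_{m+1})$. All
the groups $H_{n+1}/H_n$ therefore have order $p^e$, and
$\dim B_n=p^{en}$. So our surjection is an isomorphism. Letting $n$ grow
in Lemma \ref{count} shows that $e\le d$, which finishes the proof of the
Lemma.

\medskip
Let $\theta\colon P_e\to P$ be the substitution $Y_i\mapsto y_i$. We
claim that it induces an isomorphism
\begin{equation}\label{theta}
P_e/(Y_1^{p^n},\dots,Y_e^{p^n})\longrightarrow\OO(H_n)
\end{equation}
for each $n\ge1$. Apply $\varphi^{-r}$ to the description of $B_{n+r}$
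just found. The result is that $\theta$ maps
$k[Y^{1/p^r}]/(Y_1^{p^n},\dots,Y_e^{p^n})$ isomorphically onto the ring
of $H_{-r}$-invariant functions on $H_n$. As $r$ varies, these
subrings exhaust the left side of (\ref{theta}), so the map is injective.

For surjectivity we must show that each $f\in P$ is $H_{-r}$-invariant
on $H_n$ for some $r$. Every monomial of $f(F(x,x'))-f(x)$ involves
$x'$, and only finitely many of them survive modulo
$(I_{tp^n}(x),I_1(x'))$. So this series lies in
$(I_{tp^n}(x),I_\varepsilon(x'))$ for some $\varepsilon>0$, and
(\ref{inv}) holds with $m=-r$ as soon as $tp^{-r}\le\varepsilon$. The
claim follows, and in the limit $\theta$ is an isomorphism of topological
rings.

Since each $B_n$ is a Hopf subalgebra, $y_i(F(x,x'))$ lies in
$\varprojlim B_n\otimes B_n$, which is the ordinary power series ring on
$y(x)$ and $y(x')$. In other words,
\[
y(F(x,x'))=\Phi\bigl(y(x),y(x')\bigr)
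\]
for an ordinary law $\Phi$ of dimension $e$, and $y$ is an isomorphism
from $F$ to $\Phi$.

It remains to see that $e=d$. Use $\theta$ to transport the additive law
$x+x'$ to a law in $e$ variables. The lattice $X_1$ goes to a normal
lattice for which the ring called $B_n$ above contains a copy of
$k[x]/(x_1^{p^n},\dots,x_d^{p^n})$. By Lemma \ref{count}, $p^{dn}$ is at
most a constant times $p^{en}$. So $d\le e$, and Theorem \ref{main1} is
proved.

\medskip
In dimension one no change of coordinates is needed. The definition of a
law makes sense over any perfect ring, and the following answers
Question~2 of \cite{ked}.

\begin{cor}\label{kedq}\textsl{
Every commutative one-dimensional perfect formal group law over a
perfect ring $A$ lies in $A[[x,x']]$.
}\end{cor}

A perfect ring is reduced and has perfect residue fields, so we may
check over a perfect field that the coefficients with nonintegral
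exponents vanish. Let $y$ be an isomorphism from the law to an ordinary
law $\Phi$. By Theorem~1 of \cite{ked}, an invertible series in one
variable has the form $y=\varphi^n(u)$, with $n\in\ZZ$ and $u$ an
ordinary invertible series. Then $u$ is an isomorphism from our law to
the ordinary law obtained by raising the coefficients of $\Phi$ to the
power $p^{-n}$. Our law is therefore ordinary.

\medskip
To turn Theorem \ref{main1} into a classification, we need to know the
homomorphisms.

\begin{prop}\label{homs}\textsl{
If $f\colon\Phi\to\Psi$ is a homomorphism between ordinary laws, then
$\varphi^r(f)$ has integer exponents for some $r\ge0$.
}\end{prop}

Choose $r$ so that the components $f_i$ lie in $I_{1/p^r}$. They then
vanish on the lattice $X_{1/p^r}$ of $\Phi$. Since $\Psi$ involves no
roots of its variables, the equation
$f(\Phi(x,x'))=\Psi(f(x),f(x'))$ shows that the $f_i$ are invariant under
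this lattice. So the $\varphi^r(f_i)$ are invariant under $H=X_1$. For
this $H$, the ring $B_n$ contains $k[x]/(x_1^{p^n},\dots,x_d^{p^n})$, and
equals it by Lemma \ref{count} with $t=\delta=1$. Hence
$\varphi^r(f_i)\in k[[x]]$.

\begin{cor}\label{class}\textsl{
Isomorphism classes of commutative perfect formal group laws over $k$
correspond bijectively to isogeny classes of ordinary commutative laws.
A commutative law has invertible $[p]$ if and only if it is isomorphic to
an ordinary $p$-divisible law, that is, if and only if $G$ is the
universal cover of a $p$-divisible formal group.
}\end{cor}

A power of Frobenius is an isomorphism of perfect laws, so every isogeny
$g$ has a left inverse. More precisely, $g'\circ g$ is a power of
Frobenius for some isogeny $g'$. As $g'$ has a left inverse too, both are
isomorphisms. Conversely, let $f\colon\Phi\to\Psi$ be an isomorphism
between ordinary commutative laws, and take $r$ as in Proposition
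\ref{homs}. The components of $\varphi^r(f)$ generate an open ideal of
$P$. They therefore generate an open ideal of $k[[x]]$, because
discarding the nonintegral monomials is a $k[[x]]$-linear retraction. So
$\varphi^r(f)$ is an isogeny from $\Phi$ to the $r$-th Frobenius twist of
$\Psi$, which is isogenous to $\Psi$. The same reasoning shows that
$[p]_\Phi$ is an isomorphism exactly when it is an isogeny. The Corollary
now follows from Theorem \ref{main1}.

A continuous action of $\QQ_p$ is determined by the group law. So this
identifies the formal $\QQ_p$-vector spaces with ring $P_d$, for every
$d$.

\section{Vector spaces that are polydiscs}\label{sec4}

In this section $C$ is an algebraically closed field of characteristic
$p$, complete for a nontrivial real valuation $v$, and $k$ is its residue
field. Algebraically closed perfectoid fields of characteristic zero are
covered by tilting. The letter $R$ now denotes a perfectoid $C$-algebra,
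with spectral valuation also written $v$. The $R$-points of the
perfectoid open unit polydisc $\DD^d$ are the $d$-tuples of elements of
$R$ of positive valuation.

A \textsl{$\QQ_p$-vector space} will mean a sheaf on the $v$-site of
perfectoid spaces over $C$ that is a module over the sheaf
$\underline{\QQ_p}$ of continuous $\QQ_p$-valued functions. A
$p$-divisible ordinary law $\Phi$ of dimension $d$ over $\FF_p$ makes
$\DD^d$ into such a vector space. We denote it $\widetilde\Phi$; it is the
generic fibre of the universal cover.

\begin{thm}\label{main2}\textsl{
Let $G$ be a $\QQ_p$-vector space over $C$ whose underlying sheaf of sets
is isomorphic to $\DD^d$. Then $G\cong\widetilde\Phi$ for a
$p$-divisible ordinary law $\Phi$ of dimension $d$ over $\FF_p$, which is
unique up to isogeny over $k$.
}\end{thm}

For a vector bundle $\EE$ on the Fargues--Fontaine curve $X_C$
\cite{ff}, let $\BC(\EE)$ be the Banach--Colmez space of its sections.
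One has $\widetilde\Phi_{a,h}\cong\BC(\OO(a/h))$; see
\cite[Theorem A]{sw} and \cite[\S2.3]{lebras}. So the Theorem says that
the vector spaces carried by polydiscs are the $\BC(\EE)$ for which all
slopes of $\EE$ lie in $(0,1]$.

We begin by reducing $G$ modulo the maximal ideal. A morphism
$\DD^m\to\DD^n$ preserving the origin is an $n$-tuple of series
$\sum_{a\ne0}c_ax^a$ in which $v(c_a)\ge0$, and in which only finitely
many terms have $v(c_a)+|a|$ below any given bound. Its reduction is
therefore a tuple in $P_m$, and reduction respects composition.

After a translation, we may suppose that the zero of $G$ is the origin.
The addition of $G$ then reduces to a commutative law over $k$ with
invertible $[p]$. By Corollary \ref{class} and the theorem of Dieudonn\'e
and Manin, this law is isomorphic to a product $\Phi$ of laws
$\Phi_{a,h}$. The ring $\OO_C$ contains a copy of $k$, so the
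isomorphism and its inverse lift to mutually inverse automorphisms of
$\DD^d$. Thus we may assume that the reduction is equal to
\[
\Phi=\Phi_1\times\dots\times\Phi_r ,
\]
where $\Phi_j$ collects the factors of slope $\lambda_j$, and
$\lambda_1<\dots<\lambda_r$. Isomorphisms of vector spaces also have
reductions, so Corollary \ref{class} already gives the uniqueness in the
Theorem.

Choose $N\ge1$ divisible by the numerators of all the slopes, and put
$q_j=p^{N/\lambda_j}$, so that $q_1>\dots>q_r>1$. Let $T$ and $\tau$ be
multiplication by $p^N$ in $G$ and in $\widetilde\Phi$. By (\ref{frob}),
$\tau$ raises the coordinates of the $j$-th factor to the power $q_j$.

Fix $R$. The set $\DD^d(R)$ now has two group structures. We write
$\oplus$ and $\ominus$ for the operations of $G(R)$, and reserve $+$ and
$-$ for those of
\[
V=\widetilde\Phi(R)=V_1\times\dots\times V_r .
\]
Let $\sigma_j$ be the projection to $V_j$. For a point $z$ of any
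polydisc, set
\[
\|z\|=1\big/\min\nolimits_iv(z_i),
\]
so that points near the boundary are large. Because $\Phi$ is ordinary,
this is an ultrametric norm on the group $V$. It defines the usual
topology, $V$ is complete, and
\[
\|\tau y\|=\|y\|/q_j\qquad\text{for }y\in V_j .
\]
We write $U_L$ for the ball $\|z\|\le L$. Morphisms of polydiscs are
uniformly continuous on such balls.

\begin{defn}\textnormal{
A map $f$ from a subset of $\DD^m(R)$ to $\DD^n(R)$ is
\textsl{negligible} if for every $\varepsilon>0$ there is an $M$ such
that $\|f(z)\|\le\max(\varepsilon\|z\|,M)$ for all $z$. It is
\textsl{moderate} if this holds for some $\varepsilon$ and $M$.
}\end{defn}

Sums of negligible maps to $V$ are negligible. So is the composite, in
either order, of a negligible map and a moderate one.

\begin{obs}\label{negl}\textsl{
A morphism of polydiscs that preserves the origin and has reduction zero
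is negligible.
}\end{obs}

Indeed, the terms with $|a|\ge1/\varepsilon$ have valuation at least
$1/(\varepsilon\|z\|)$ at $z$. Among the others, only finitely many have
$v(c_a)\le1$ and none has $v(c_a)=0$, so their valuations have a positive
lower bound.

\begin{lem}\label{basic}\textsl{
The maps $(z\oplus z')-z-z'$, $(\ominus z)+z$ and $Tz-\tau z$ are
negligible. There is an $L_0$ such that $U_L$ is a subgroup of $G(R)$ for
all $L\ge L_0$. On each $U_L$, the maps $T^n$ tend uniformly to zero.
}\end{lem}

The three maps have reduction zero, which gives the first statement. The
second follows from it on taking $\varepsilon=1$. For the third, let $Z$
be a closed polydisc in $\DD^d$ whose $R$-points include $U_L$. Scalar
multiplication is a morphism $\underline{\ZZ_p}\times Z\to\DD^d$. Its
coordinates are continuous functions from $\ZZ_p$ to the Banach algebra
$\OO(Z)$, and they vanish at $0$. So their values at $p^{Nn}$ tend to
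zero.

\medskip
We can now take $G$ apart, one slope at a time.

\begin{prop}\label{filt}\textsl{
There are $\QQ_p$-subspaces $G=G^0\supset G^1\supset\dots\supset G^r=0$
such that $G^{j-1}/G^j\cong\widetilde\Phi_j$ for $1\le j\le r$.
}\end{prop}

We construct $G^i$ by induction, in such a way that for every $R$ the
subgroup $G^i(R)$ is closed and the following two conditions hold.
\begin{enumerate}
\item[(a)] The projections $\sigma_1,\dots,\sigma_i$ are negligible on
$G^i(R)$.
\item[(b)] There is a map of sets
$\rho\colon V_{i+1}\times\dots\times V_r\to G^i(R)$ such that
$\rho(y)-y$ is negligible.
\end{enumerate}
No compatibility between the maps $\rho$ for different $R$ is required.
For $i=0$ we take $\rho$ to be the identity. Suppose that $G^i$ has been
found, with $i<r$, and abbreviate $q=q_{i+1}$ and $\sigma=\sigma_{i+1}$.

First we bound the speed at which $T^{-1}$ moves points of $G^i(R)$
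toward the boundary. If $z\in G^i(R)$ is large enough, then by (a) its
norm is attained in a factor $V_j$ with $j>i$, and so
$\|\tau z\|\ge\|z\|/q$. For large $z$ we also have
$\|Tz-\tau z\|<\|z\|/q$, and hence $\|Tz\|\ge\|z\|/q$. There is thus a
constant $M_1$ with $\|z\|\le\max(q\|Tz\|,M_1)$ on all of $G^i(R)$, and
consequently
\begin{equation}\label{speed}
\|T^{-n}z\|\le q^n\max(\|z\|,M_1)\qquad(z\in G^i(R),\ n\ge0).
\end{equation}

Next we correct $\sigma$ to a homomorphism, by the limiting process
familiar from Tate's construction of canonical heights. For $z\in G^i(R)$
put
\[
\pi_n(z)=\tau^n\sigma(T^{-n}z)\in V_{i+1}.
\]
The map $E(z)=\sigma(\tau z-Tz)$ is negligible, and
$\pi_{n+1}(z)-\pi_n(z)=\tau^nE(T^{-n-1}z)$. By (\ref{speed}), for each
$\varepsilon>0$ there is an $M_\varepsilon$, independent of $n$ and $z$,
such that
\[
\|\pi_{n+1}(z)-\pi_n(z)\|\le
\max\bigl(\varepsilon q\|z\|,\ \varepsilon qM_1,\
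q^{-n}M_\varepsilon\bigr).
\]
Since $\varepsilon$ is arbitrary, these differences tend to zero
uniformly on balls. The norm is ultrametric, so the $\pi_n$ converge,
uniformly on balls, to a continuous map $\pi\colon G^i(R)\to V_{i+1}$.
The same estimate shows that $\pi-\sigma$ is negligible. Moreover,
\[
\pi_n(z\oplus z')-\pi_n(z)-\pi_n(z')=\tau^nE'(T^{-n}z,T^{-n}z'),
\]
where $E'(z,z')=\sigma((z\oplus z')-z-z')$ is negligible. The right side
tends to zero as before, so $\pi$ is additive.

The formula for $\pi$ is functorial in $R$, and defines a map of sheaves
$G^i\to\widetilde\Phi_{i+1}$. Being additive and continuous, it commutes
with constant scalars in $\QQ_p$. Linearity over $\underline{\QQ_p}$ can
be tested at points with values in perfectoid fields, where all scalars
are constant, so $\pi$ is linear. We define $G^{i+1}$ to be its kernel.
Its groups of points are closed, and it satisfies (a), because $\sigma$
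agrees there with $\sigma-\pi$.

We claim that $\pi$ is surjective on $R$-points, and has a moderate
set-theoretic section $s$. For $y\in V_{i+1}$ let
\[
u(y)=y-\pi(\rho(y))=\sigma(y-\rho(y))+(\sigma-\pi)(\rho(y)).
\]
This is negligible, so we can choose $L\ge L_0$, with $L>0$, such that
\[
\|\rho(y)\|\le\max(\|y\|,L),\qquad\|u(y)\|\le\max(\|y\|,L)/q .
\]
Suppose first that $\|y\|\le L$. As in the proof of the open mapping
theorem, define $y_0=y$ and $y_{n+1}=\tau^{-1}u(y_n)$. All the $y_n$
have norm at most $L$. The elements
\[
z_n=\rho(y_0)\oplus T\rho(y_1)\oplus\dots\oplus T^{n-1}\rho(y_{n-1})
\]
lie in the subgroup $U_L\cap G^i(R)$, and satisfy
$y=\pi(z_n)+\tau^ny_n$. By Lemma \ref{basic}, $T^n\rho(y_n)$ tends to
zero. As $\oplus$ is uniformly continuous on $U_L\times U_L$, the $z_n$
converge to an element $s(y)$ of $U_L\cap G^i(R)$, and $\pi(s(y))=y$.

If $\|y\|>L$, then $\|u(y)\|\le\|y\|/q$, so we may define
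$s(y)=\rho(y)\oplus s(u(y))$ by induction on the least $n$ with
$\|y\|\le q^nL$. Again $\pi(s(y))=y$. Since large balls are subgroups,
we have $\|s(y)\|\le\max(\|y\|,L)$ in both cases. This proves the claim,
and shows that $G^i/G^{i+1}\cong\widetilde\Phi_{i+1}$.

To obtain (b) for $G^{i+1}$, take $y\in V_{i+2}\times\dots\times V_r$
and set
\[
\rho'(y)=\rho(y)\ominus s\bigl(\pi(\rho(y))\bigr)\in G^{i+1}(R).
\]
Since $\sigma(y)=0$, the map
$\pi(\rho(y))=(\pi-\sigma)(\rho(y))+\sigma(\rho(y)-y)$ is negligible, and
so is its composite with $s$. Lemma \ref{basic} now shows that
$\rho'(y)-\rho(y)$ is negligible, and hence so is $\rho'(y)-y$. The
induction is complete.

Finally, (a) says that the identity map is negligible on $G^r(R)$. Taking
$\varepsilon=1/2$, we find that $G^r(R)$ lies in some ball $U_M$. But $T$
is bijective on $G^r(R)$, which therefore lies in $T^n(U_M)$ for all $n$.
By Lemma \ref{basic} it is zero, and the Proposition is proved.

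\medskip
Only the splitting of this filtration is left. For this we use the
theorem of Ansch\"utz and Le Bras \cite[\S3]{alb}, generalizing
\cite[Th\'eor\`eme 1.2]{lebras}, that the functor of derived sections,
from perfect complexes on $X_C$ to the derived category of
$\QQ_p$-vector spaces on the $v$-site, is fully faithful. For bundles
$\EE$ and $\EE'$ with positive slopes, it gives
\[
{\rm Ext}^1\bigl(\BC(\EE),\BC(\EE')\bigr)
=H^1\bigl(X_C,\EE^\vee\otimes\EE'\bigr).
\]
A bundle with nonnegative slopes has no $H^1$ \cite{ff}. Since
$\lambda_j<\lambda_l$ for $j<l$, every extension of $\widetilde\Phi_j$ by
$\widetilde\Phi_{j+1}\times\dots\times\widetilde\Phi_r$ therefore splits.
Descending induction on $j$ gives
$G^{j-1}\cong\widetilde\Phi_j\times\dots\times\widetilde\Phi_r$, and the
case $j=1$ is Theorem \ref{main2}.

\section{Nonexistence of ordinary models in two cases}

We close with two examples in dimension two, which mark the limits of the
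preceding results. The first shows that a lattice cannot always be chosen
normal. Let
\[
\beta(s,t)=\sum_{n\ge1}s^{p^n}t^{1/p^n}\in P_2 .
\]
This series is additive in each variable, so that
\[
F(x,x')=\bigl(x_1+x_1',\ x_2+x_2'+\beta(x_1,x_1')\bigr)
\]
is a law over $k$.

\begin{prop}\textsl{
The noncommutative law $F$ is not isomorphic to an ordinary law.
}\end{prop}

Otherwise it would have a normal lattice $H$, with
$X_\delta\subset H\subset X_{p^m}$, say. The commutator of $(s,0)$ and
$(t,0)$ is $(0,\gamma)$, where $\gamma=\beta(s,t)-\beta(t,s)$. This
commutator lies in $H$ whenever $(t,0)$ does, so
$\gamma^{p^m}\in(s^M,t^\delta)$ for every $M$. But $\gamma^{p^m}$
contains the monomial $s^{p^{m+n}}t^{p^{m-n}}$ for every $n\ge1$. Taking
$p^{m-n}<\delta$ and $M>p^{m+n}$ gives a contradiction.

\medskip
The second example shows that Theorem \ref{main1} has no direct analogue
over the field $C$ of Section \ref{sec4}. Choose a nonzero $\varpi\in C$
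of positive valuation, and put
\[
c(t)=\sum_{n\ge0}\varpi^nt^{1/p^n},\qquad
S(s,t)=\frac{s^p+t^p-(s+t)^p}{p}\in\ZZ[s,t].
\]
The series $c$ is additive, and $S$ is the symmetric cocycle that defines
the Witt vectors of length two. Hence
\[
x\oplus x'=\bigl(x_1+x_1',\ x_2+x_2'+c(S(x_1,x_1'))\bigr)
\]
makes $\DD^2$ a commutative group $G$ over $C$.

\begin{prop}\textsl{
The group $G$ is not the perfection of a rigid analytic group over $C$.
}\end{prop}

In the perfection of a rigid analytic group, the kernel of $p$ is
homeomorphic to the adic space of a rigid analytic variety, so the origin
has a connected neighborhood in it. In $G$, multiplication by $p$ is
$x\mapsto(0,c(x_1^p))$. At a point with $v(t)=w$, the terms of $c(t)$
have valuations $nv(\varpi)+w/p^n$. A single term is smallest unless $w$
is one of the numbers
\[
w_n=v(\varpi)\,p^{n+1}/(p-1),\qquad n\ge0,
\]
so every nonzero root of $c$ lies on one of the circles $v(t)=w_n$. On
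each of these circles exactly two terms are smallest. After rescaling,
$c$ reduces there to a binomial, which is not a unit of
$k[t^{\pm1/p^\infty}]$, and so $c$ has a zero on the circle.

Thus on the kernel of $p$, the continuous function $v(x_1^p)$ takes only
the values $w_n$ and $\infty$, and it takes infinitely many of them on
every neighborhood of the origin. No such neighborhood can be connected.

\end{document}
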